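\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\M}{\mathsf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\uN}{\underline N}
\newcommand{\vep}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Real eigenvalues under logarithmic tails]{A phase transition for the real eigenvalues of an iid random matrix with logarithmic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of an $n\times n$ matrix with iid real entries $\xi$ such that $\log|\xi|$ has a density of order $t^{-\alpha-1}$ at infinity. These entries have no moments of positive order and lie outside every stable domain of attraction. Two different cases appear. If $\alpha>1$, the arguments of the eigenvalues are asymptotically uniform, and only $o(n)$ eigenvalues are real. If $\alpha<1$, the expected number of real eigenvalues is of order $n$. Thus angular equidistribution, which holds for the roots of polynomials with arbitrary non-degenerate iid coefficients, is not universal for iid matrices. The proofs compare the characteristic polynomial with a parametric assignment problem.
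\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
The spectrum of a large matrix with iid entries is typically close to being rotationally invariant, even when the entries are real. For entries with finite variance this is part of the circular law; see Tao and Vu \cite{TV10}. For entries with a bounded density and a power-law tail of index in $(0,2)$, Bordenave, Caputo and Chafa\"\i\ \cite{BCC} obtained a different limit law, which is again isotropic and has a density. In both situations the real eigenvalues form a vanishing fraction of the spectrum. For Gaussian entries their expected number is asymptotic to $\sqrt{2n/\pi}$ by Edelman, Kostlan and Shub \cite{EKS}, and Tao and Vu \cite{TV15} extended this under moment matching. The effect of heavier tails on real eigenvalues was explored in \cite{HJL,GPT}, numerically or for $2\times2$ matrices.

For polynomials with iid coefficients the corresponding statements need no tail condition at all. Ibragimov and Zaporozhets \cite{IZ} proved that the arguments of the roots are asymptotically uniform for every non-degenerate coefficient law. S\"oze \cite{So} bounded the expected number of non-zero real roots by a universal multiple of $\log n$. Kabluchko and Zaporozhets \cite{KZ} described the roots when the logarithm of the coefficients has a power-law tail: they gather on circles and spread evenly over each circle.

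This raises the question whether the same universality holds for matrices. \emph{For iid entries with a density, are the arguments of the eigenvalues always asymptotically uniform? Is the number of real eigenvalues always $o(n)$?} To our knowledge these questions have been open, and neither has been decided for any real entry law with a slowly varying tail. Heiny and Louvaris \cite{HL} recently treated such tails after normalizing each row. The limit is then the point mass at zero, which carries no angular information.

\subsection{Aims, main results and structure}
We answer both questions in the negative and locate the transition on the scale of logarithmic tails used in \cite{KZ}. Section~\ref{sec:model} introduces the model, in which $\P(|\xi|>x)$ is of order $(\log x)^{-\alpha}$. There we approximate the determinant by its largest term (Proposition~\ref{prop:dom}).

Section~\ref{sec:1} treats the first case, $\alpha>1$, where $\E\log_+|\xi|<\infty$. Its main result, Theorem~\ref{thm:1}, says that the arguments equidistribute. Section~\ref{sec:2} treats the second case, $\alpha<1$. Its main result, Theorem~\ref{thm:2}, says that the expected number of real eigenvalues is at least $cn$. No symmetry of the entries is assumed. The critical value $\alpha=1$ is not covered.

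The threshold has a simple meaning. The logarithms of the moduli of the eigenvalues live on the scale $n^{1/\alpha}$, so their mean spacing $n^{1/\alpha-1}$ diverges exactly when $\alpha<1$. An eigenvalue that is alone in an annulus must be real. A large mean spacing is not enough, however, as the polynomial case shows. Most of Section~\ref{sec:2} is spent on ruling out that almost all eigenvalues gather in large groups of nearly equal modulus.

Several ideas come from earlier work. The link between eigenvalues and parametric optimal assignment belongs to tropical algebra; see Akian, Bapat and Gaubert \cite{ABG}. Bounding near-ties by varying one weight is the idea of the isolation lemma \cite{MVV}. Revealing a small random set of coordinates to remove correlations appears in Montanari \cite{Mon}. We relax the assignment problem by allowing unmatched vertices, as in W\"astlund \cite{Wa}. Lemma~\ref{lem:meet} uses a change of variables to dual potentials of the kind used by Mordant \cite{Mor}. Standard facts on matchings and Poisson processes are collected in Appendix~\ref{app}.

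\section{The model}\label{sec:model}
Let $\xi$ be a real random variable with a bounded density. We assume that the density $\rho$ of $W=\log|\xi|$ satisfies
\begin{equation}\label{eq:tail}
\rho(t)\asymp t^{-\alpha-1}\,,\qquad t\ge t_0\,,
\end{equation}
for some $\alpha>0$ and $t_0\ge1$. An example is $\xi=\pm e^Y$ with $Y$ Pareto$(\alpha)$. Let $\mathbf X=(\xi_{ij})_{i,j\le n}$ consist of iid copies of $\xi$. We write $\lambda_1,\dots,\lambda_n$ for its eigenvalues, $N_{\mathbb R}$ for the number of real ones, and
\[
W_{ij}=\log|\xi_{ij}|\,,\qquad b=n^{1/\alpha}\,,\qquad [k]=\{1,\dots,k\}\,.
\]
Throughout, $n$ is large and $z=e^{u+\mathrm i\theta}$, with $u/b$ in a fixed compact subset of $(0,\infty)$. All estimates are uniform in such $z$. The constants $c,C$ and those hidden in $\lesssim$ and $\asymp$ may depend on the law of $\xi$ and on fixed parameters. A number is \emph{dyadic} if it equals $2^lb$ for some $l\in\mathbb Z$.

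Put $\omega(w)=1/(1+w_+)$. Since $\rho$ is bounded, \eqref{eq:tail} gives for all real $t,x$,
\begin{equation}\label{eq:weg}
r(t):=\E[\omega(W)\1(W>t)]\asymp(1+t_+)^{-\alpha-1}\,,\qquad \rho(t+x)\lesssim(1+x_-)^{\alpha+1}r(t)\,.
\end{equation}

\subsection{The determinant as a sum over matchings}
Let $G_n(u)$ be the following bipartite multigraph on the rows and columns. Row $i$ and column $j$ are joined by a \emph{random edge} $e$ with value $\xi_e=\xi_{ij}$. Row $i$ and column $i$ are also joined by a \emph{loop} $e$ with value $\xi_e=-z$. The weight of an edge is $w_e=\log|\xi_e|$, and the weight $w(\pi)$ of a matching is the sum of its edge weights. Then
\begin{equation}\label{eq:det}
\det(\mathbf X-z)=\sum_\pi\operatorname{sgn}(\pi)\prod_{e\in\pi}\xi_e\,,
\end{equation}
where $\pi$ runs over the perfect matchings. Define
\[
\Phi(z)=\log|\det(\mathbf X-z)|\,,\qquad M(u)=\max_\pi w(\pi)\,,\qquad F(u)=\log\sum_\pi e^{w(\pi)}\,.
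\]
By Jensen's formula,
\begin{equation}\label{eq:jensen}
J(u):=\frac1{2\pi}\int_0^{2\pi}\Phi(e^{u+\mathrm i\theta})\,d\theta=\sum_{k=1}^n\max(u,\log|\lambda_k|)\,.
\end{equation}

\begin{lemma}\label{lem:light}
Let $m(y)=C_1y^\alpha\log(2b/y)$ with $C_1$ large. There is an event $\Omega$ with $\P(\Omega^c)=O(n^{-10})$ on which $\min W_{ij}\ge-\log^2n$ and the following holds for all $y\in[\log^2n,b]$. If a matching has more than $m(y)$ edges of weight at most $y$, its weight can be increased by at least $y$ by changing at most two edges while covering the same vertices. This remains true for the weights $\max(w_e,y)$.
\end{lemma}
\begin{proof}
The bound on the minimum follows from the bounded density of $\xi$. The probability that some $k\times k$ submatrix has all $W_{ij}\le4y$ is at most $(en/k)^{2k}\exp(-ck^2y^{-\alpha})$. For $k\ge Cy^\alpha\log(2b/y)$ this is at most $(en/k)^{-k}=O(n^{-11})$. A union bound over dyadic $y$ shows that, for all $y$ in the range, we may assume that every square submatrix of size exceeding $m(y)$ contains some $W_{ij}>4y$.

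Apply this to the rows and columns of the light edges. If a light loop occupies the position $(i,j)$, replace it by the random edge there. Otherwise exchange the columns of the light edges in row $i$ and in column $j$. This gains at least $4y-y-2y=y$.
\end{proof}

\subsection{Approximation by the largest term}
For a set $A$ of rows and a matching $\psi$ covering exactly these rows, let $S(\psi)$ be the sum of the terms in \eqref{eq:det} with $\pi\supset\psi$. Up to sign, this is $\prod_{e\in\psi}\xi_e$ times the complementary minor of $\mathbf X-z$. Put
\[
\Phi_A=\log\max_\psi|S(\psi)|\,,\qquad\text{so that}\quad\Phi_\emptyset=\Phi(z)\,,\quad\Phi_{[n]}=M(u)\,.
\]

\begin{proposition}\label{prop:dom}
Assume \eqref{eq:tail}.
\begin{enumerate}
\item If $\alpha>1$ and $0<\gamma<1-1/\alpha$, then $\E|\Phi(z)-\Phi_{[k]}|\lesssim(n/b)(k/n)^\gamma+\log^Cn$ for $k\le n$.
\item If $\alpha<1$, then $\E|\Phi(z)-M(u)|\lesssim\log^4n$.
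\end{enumerate}
\end{proposition}
\begin{proof}
Fix $i$. For an edge $e$ of row $i$ write $S(\psi\cup e)=\xi_eB_e(\psi)$, where $\psi$ covers $[i-1]$ and $B_e(\psi)=0$ if $\psi\cup e$ is not a matching. The vectors $B_e$ do not depend on row $i$, and
\[
e^{\Phi_{[i-1]}}=\Big\|\sum_e\xi_eB_e\Big\|_\infty\,,\qquad e^{\Phi_{[i]}}=\max_e\|\xi_eB_e\|_\infty\,.
\]
Call the a.s.\ unique maximizer $e_*$ the winner. A random edge $e$ wins if and only if $w_e>t_e$, for a threshold $t_e$ independent of $\xi_e$. Hence
\[
\sum_{e\text{ random}}\E[r(t_e)]\le q_i:=\E[\omega(w_{e_*})]\,.
\]
We claim that
\begin{equation}\label{eq:step}
\E|\Phi_{[i]}-\Phi_{[i-1]}|\lesssim q_i\,.
\end{equation}
By the triangle inequality, $\Phi_{[i-1]}-\Phi_{[i]}\le\sum_{e\text{ random}}e^{-|w_e-t_e|}$; a losing loop is accounted for by the term of the winner. By \eqref{eq:weg} this has mean $O(q_i)$.

For the other direction let $\psi$ be a coordinate at which $B_{e_*}$ attains its norm. Put
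\[
\zeta_e=\frac{\xi_eB_e(\psi)}{\xi_{e_*}B_{e_*}(\psi)}\,,\qquad T=\log_-\Big|\sum_e\zeta_e\Big|\,.
\]
Distinguishing whether or not $\sum_{e\ne e_*}|\zeta_e|\le1/2$, we get
\[
\Phi_{[i]}-\Phi_{[i-1]}\le T\le2\sum_{e\ne e_*}|\zeta_e|(1+T)\,.
\]
For a losing random edge, integrate over $w_e<t_e$ with the sign of $\xi_e$ fixed, and substitute $v=|\zeta_e|\le e^{w_e-t_e}$. Then $T=\log_-|a+v|$ for a fixed $a\in\mathbb C$. By \eqref{eq:weg} the contribution is at most
\[
Cr(t_e)\int_0^1(1+\log_-|a+v|)(1+|\log v|)^{\alpha+1}\,dv\lesssim r(t_e)\,.
\]
If the loop loses against $e$, its $|\zeta|$ is at most $v=e^{t_e-w_e}$, and $T=\log_-|1+av|$. Integration over $w_e>t_e$ gives at most $Cr(t_e)\int_0^1(1+\log_-|1+av|)\,dv\lesssim r(t_e)$. Both bounds are uniform in $a$. This proves \eqref{eq:step}.

Now let $\psi_*$ attain $\Phi_{[i]}$, with ties broken at random. The model is invariant under simultaneous relabelling of rows and columns. Thus $iq_i=\E\sum_{e\in\psi_*}\omega(w_e)$. The changes in Lemma~\ref{lem:light} preserve the complementary minor, so on $\Omega$ the matching $\psi_*$ has at most $m(y)$ edges of weight at most $y$. Therefore
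\[
iq_i\lesssim m(2\log^2n)+\frac ib+\sum_{\substack{y\text{ dyadic}\\ \log^2n\le y\le b}}\frac{\min(i,m(y))}y\,.
\]
For $\alpha<1$ this is $O(\log^3n)$. For $\alpha>1$ use $\min(i,m)\le i^\gamma m^{1-\gamma}$ to get $O(\log^Cn+(n/b)(i/n)^\gamma)$. Summing \eqref{eq:step} over $i$ finishes the proof.
\end{proof}

\section{Case (1): $\alpha>1$}\label{sec:1}
In this section we write $\mu=n/b=n^{1-1/\alpha}$.

\subsection{The determinant is close to the permanent}
Proposition~\ref{prop:dom} approximates $\Phi$ by a radial function with error $O(\mu)$. For equidistribution we need $o(\mu)$.

\begin{proposition}\label{prop:perm}
If $\alpha>1$, then $0\le\E[F(u)-\Phi(z)]=o(\mu)$.
\end{proposition}
\begin{proof}
Clearly $\Phi\le F$. Let $\nu(\pi)=e^{w(\pi)-F(u)}$ and $p_e=\nu(e\in\pi)$. Fix $\delta\in(0,1)$ and $A=[\lceil\delta n\rceil]$.

\smallskip\noindent(1) \emph{Marginals.}
The matchings that can be improved by $\log^2n$ by changing at most two edges have $\nu$-mass $O(n^2e^{-\log^2n})$. So $\sum_ep_e\1(w_e\le y)\le m(y)+1$ on $\Omega$. Summing over dyadic scales gives, for $\log^2n\le y\le b$,
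\begin{equation}\label{eq:gibbs}
\E\sum_ep_e\omega(w_e)\lesssim\mu\,,\qquad\E\sum_ep_e\omega(w_e)\1(w_e\le y)\lesssim\log^Cn+\mu(y/b)^{(\alpha-1)/2}\,.
\end{equation}
For a random edge, $p_e=1/(1+e^{t_e-w_e})$ with a new threshold $t_e$ independent of $w_e$. In particular $\E[r(t_e)]\le2\E[p_e\omega(w_e)]$.

Let $H_i$ be the entropy under $\nu$ of the edge used in row $i$. It is at most the sum of the binary entropies of the $p_e$ over the random edges of that row. Each of these is $O(e^{-|w_e-t_e|/2})$. By \eqref{eq:weg}, \eqref{eq:gibbs} and symmetry,
\begin{equation}\label{eq:ent}
\E\sum_{i\in A}H_i\lesssim\delta\mu\,.
\end{equation}

\noindent(2) \emph{Undecided edges.}
Call an edge undecided if $n^{-4}\le p_e\le1-n^{-4}$. We construct a set $B$ of rows with $\E|B|=o(\mu/\log n)$ such that $A\cup B$ meets every cycle of undecided edges.

An undecided random edge has $|w_e-t_e|\le5\log n$. So their expected number is $O(\mu\log^Cn)$. Let $y_1=b/\log^{C_2}n$, and let $B_1$ consist of the rows of undecided edges of weight at most $y_1$. For $t\le2y_1$ we have $r(t)\lesssim\E[\omega(W)\1(t<W\le4y_1)]$. Thus \eqref{eq:gibbs} gives $\E|B_1|\lesssim\mu/\log^2n$ if $C_2$ is large.

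Let $\mathcal U$ be the graph of the other undecided edges. Let $B_2$ consist of the rows of those edges of $\mathcal U$ that touch a vertex of degree at least $3$ in $\mathcal U$. Up to a constant factor, $|B_2|$ is at most the number of pairs of random edges $e,e'\in\mathcal U$ sharing a vertex with a third undecided edge. For two edges with a common vertex write
\[
e^{F(u)}=Z\,(1+e^{w_e-t}+e^{w_{e'}-t'})\,,
\]
where $Z,t,t'$ depend only on the other weights; say $t\le t'$. The pair is counted only if $|w_e-t|,|w_{e'}-t'|\le5\log n$ and $t\ge y_1/2$. Given the other weights, this has probability at most
\[
\frac{C\log^2n}{(tt')^{\alpha+1}}\lesssim\frac{\log^2n}{y_1}\,\E\big[\omega(w_{e'})\1(t<w_e<2t,\ 3t'<w_{e'}<4t')\mid t,t'\big]\,.
\]
On the last event $p_{e'}\ge1/2$, and $e$ has the second largest probability at the common vertex. So $e$ is determined by $e'$ and that vertex. Now \eqref{eq:gibbs} gives $\E|B_2|\lesssim\mu\log^2n/y_1$.

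The undecided cycles avoiding $B_1\cup B_2$ are components of $\mathcal U$, hence disjoint. Their expected number is $O(\mu\log^Cn)$. Put $l=(\log\log n)^2$. By relabelling we may regard $A$ as a uniformly random set. A cycle with more than $l$ rows then avoids $A$ with probability at most $(1-\delta)^l$, which is smaller than any power of $1/\log n$.

In any cycle each loop identifies a row label with a column label. So there are as many free labels as random edges. The expected number of cycles with at most $l$ rows and all weights above $y_1$ is therefore at most
\[
\sum_{k\le l}\big(Cn\P(W>y_1)\big)^{2k}=n^{o(1)}\,.
\]
Let $B_3$ contain one row from each undecided cycle avoiding $A\cup B_1\cup B_2$. Then $B=(B_1\cup B_2\cup B_3)\setminus A$ is as required.

\smallskip\noindent(3) \emph{A lower bound for $\Phi_{A\cup B}$.}
Call $\pi$ regular if it contains all edges with $p_e>1-n^{-4}$ and none with $p_e<n^{-4}$. The irregular matchings have mass at most $2n^{-2}$. Two regular matchings differ by undecided cycles. So a regular matching is determined by its restriction to $A\cup B$.

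Let $\psi$ be the restriction to $A\cup B$ of a sample from $\nu$. With probability at least $1-8n^{-2}$, a single matching carries $3/4$ of $\nu(\pi\supset\psi)$. Then $|S(\psi)|\ge\frac12e^{F(u)}\nu(\pi\supset\psi)$. With probability at least $1/2$, $-\log\nu(\pi\supset\psi)$ is at most twice the entropy of $\psi$. Some $\psi$ has both properties, and so
\begin{equation}\label{eq:low}
\Phi_{A\cup B}\ge F(u)-2\sum_{i\in A}H_i-2|B|\log(n+1)-\log2\,.
\end{equation}

\noindent(4) \emph{Removing $B$.}
Suppose that $D=\sum_e\xi_eD_e$ is a sum over one row, with coefficients independent of that row. For a random edge, $\E|\xi_eD_e/D|^{1/2}\le\sup_t\E|1-e^{t-W}|^{-1/2}\le C$. The ratios $\xi_eD_e/D$ add up to one, so for the loop the same expectation is at most $Cn$.

Fix a matching $\psi'$ of $k$ rows outside $A$. Let $\psi$, covering $A$, maximize $|S(\psi\cup\psi')|$. This choice does not depend on the rows of $\psi'$. Applying the preceding bound to these rows one after another, we see that $R(\psi')=|S(\psi\cup\psi')/S(\psi)|$ satisfies $\E[R(\psi')^{1/2}]\le(Cn)^k$. There are at most $(2n^2)^k$ such $\psi'$. Hence $Y=\sum_{\psi'}n^{-4|\psi'|}R(\psi')^{1/2}$ has $\E Y\le2$. Simultaneously for all sets $B$,
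\[
\Phi_{A\cup B}\le\Phi_A+8|B|\log n+2\log Y\,.
\]
Together with \eqref{eq:ent}, \eqref{eq:low} and Proposition~\ref{prop:dom}(1), this gives $\E[F-\Phi]\le C\delta^\gamma\mu+o(\mu)$, where $C$ does not depend on $\delta$. Let $\delta\downarrow0$.
\end{proof}

\subsection{The arguments of the eigenvalues}
\begin{theorem}\label{thm:1}
Assume that $\xi$ has a bounded density and that \eqref{eq:tail} holds with $\alpha>1$. Then $n^{-1}\sum_{k=1}^n\delta_{\lambda_k/|\lambda_k|}$ converges weakly, in probability, to the uniform distribution on the unit circle. In particular, $\E N_{\mathbb R}=o(n)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:dom}(1), $\E|J(u)-M(u)|\lesssim\mu$. Fix a small $\delta>0$. By \eqref{eq:jensen},
\[
\delta b\,\#\{k:\log|\lambda_k|\le\delta b\}\le J(2\delta b)-J(\delta b)\,.
\]
The slope of the convex function $M$ is the number of loops in an optimal matching. On $\Omega$ it is at most $m(2\delta b)\lesssim n\delta^\alpha\log(1/\delta)$ for $u\le2\delta b$. Similarly,
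\[
(b/\delta)\,\#\{k:\log|\lambda_k|\ge2b/\delta\}\le J(b/\delta)-nb/\delta\,,
\]
and $M(b/\delta)-nb/\delta\le\sum_{i,j}(W_{ij}-b/\delta)_+$ has mean $O(nb\delta^{\alpha-1})$. Thus the expected fraction of eigenvalues with $\log|\lambda_k|/b\notin[\delta,2/\delta]$ vanishes as $n\to\infty$ and then $\delta\downarrow0$.

Let $\chi\in C_c^\infty(0,\infty)$ take values in $[0,1]$ and equal one on $[\delta,2/\delta]$. For an integer $l\ne0$, Green's formula in the coordinates $(u,\theta)$ reads
\[
\sum_k\chi\Big(\frac{\log|\lambda_k|}b\Big)\Big(\frac{\lambda_k}{|\lambda_k|}\Big)^l=\frac1{2\pi}\iint\Big(\frac{\chi''(u/b)}{b^2}-l^2\chi(u/b)\Big)e^{\mathrm il\theta}\,\Phi(e^{u+\mathrm i\theta})\,d\theta\,du\,.
\]
We may replace $\Phi$ by $\Phi-F(u)$. By Proposition~\ref{prop:perm}, the expected modulus is then $b\cdot o(\mu)=o(n)$. So all non-trivial Fourier coefficients of the empirical measure tend to zero in probability.
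\end{proof}

\section{Case (2): $\alpha<1$}\label{sec:2}
We will show that the optimal weight, as a function of $u$, has of order $n$ isolated corners at which the slope jumps by an odd number. Fix
\[
\kappa=\frac{1-\alpha}2\,,\qquad\vep=\frac{\alpha(1-\alpha)^2}{16}\,,\qquad\tau=(b/n)^{1/3}\,,\qquad k_n=\lceil\log^2n\rceil\,.
\]
Let $u\in[Kb,2Kb]$, where $K\ge100$ is chosen in Lemma~\ref{lem:chain} and depends only on the law of $\xi$. We write \emph{w.o.p.}\ for statements that fail with probability $O(n^{-D})$ for every $D$, uniformly in their parameters.

\subsection{Matchings with a penalty}
For a graph $G$ and a penalty $\sigma$, let $\M_\sigma(G)$ maximize $\sum_e(w_e-\sigma)$ over all matchings, perfect or not. Let $f_\sigma(G)$ be the maximum. Let $N_\sigma(G)$ be the number of unmatched rows, taken right-continuous in $\sigma$. The \emph{marginal value} of a vertex $v$ is
\[
x_\sigma(v,G)=f_\sigma(G)-f_\sigma(G-v)\,.
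\]
We drop $\sigma$ or $G$ when they are clear. An additional edge from row $i$ to column $j$ is used if and only if its weight exceeds
\begin{equation}\label{eq:thr}
t_{ij}=\sigma+f(G)-f(G-i-j)=\sigma+x(j,G)+x(i,G-j)\,.
\end{equation}
By Lemma~\ref{lem:A}, $t_{ij}$ is $1$-Lipschitz in $\sigma$, and $t_{ij}\le\sigma+x(i,G)+x(j,G)$.

Put $H(t)=-\log\P(W\le t)$ and $h=-H'$. After enlarging $t_0$, we have $H(t)\asymp t^{-\alpha}$ and $h(t)\asymp t^{-\alpha-1}$ for $t\ge t_0$. We replace each random edge by a Poisson process of parallel edges with weight intensity $h$ on $(t_0,\infty)$. The heaviest of them has the law of $W$ on $(t_0,\infty)$, so nothing changes for $\sigma\ge t_0$. For fixed $\sigma\neq u$, optimal matchings in all subgraphs are a.s.\ unique. Indeed, two of them must have the same random edges, and the loops are pairwise disjoint.

A graph is \emph{admissible} if it is obtained from $G_n(u)$ by deleting at most $k_n$ prescribed vertices. For $\sigma\le b$ define
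\[
\Lambda_\sigma(y)=\sum_{\text{rows }i}H(\sigma+y+x_\sigma(i))\,,\qquad\vt=1+\log(b/\sigma)\,,\qquad\beta=(b/\sigma)^\vep\,.
\]
A new column without a loop has marginal value at most $y$ with probability $e^{-\Lambda_\sigma(y)}$. Finally, put $\uN(\sigma)=c_*\sigma^\alpha/\beta$, where $c_*\in(0,1)$ is fixed in Lemma~\ref{lem:N}. Since $\vep<\alpha(1-\alpha)/3$, we have $\uN(\tau)\ge n^c$.

\subsection{The number of unmatched vertices}
\begin{lemma}\label{lem:Lambda}
Let $G$ be admissible and $t_0\le\sigma\le b$. The following hold w.o.p.
\begin{enumerate}
\item If $N_\sigma\ge2k_n$, then $\Lambda_\sigma(0)\le\log(n/N_\sigma)+3$.
\item $\Lambda_\sigma(0)\ge\log(n/(N_\sigma+k_n))-C$.
\item For given $y\ge\sigma\ge\tau$: if $N_\sigma\ge\uN(\sigma)/2$, then
\[
\Lambda_\sigma(0)\lesssim\vt\,,\qquad\#\{\text{rows }i:x(i)\le y\}\lesssim\vt y^\alpha\,,\qquad e^{-\Lambda_\sigma(y)}\lesssim\vt y^\alpha/n\,.
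\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ is the set of unmatched columns, then $x(i,G)=x(i,G-U)$ for all rows. Moreover, every edge from $i$ to $U$ has weight at most $\sigma+x(i,G-U)$. For a fixed set $U$ of size $k$, the latter event has conditional probability at most $e^{-k\Lambda_\sigma(0)}$ given $G-U$. Summing over $U$,
\begin{equation}\label{eq:union}
\P\big(|U|=k,\ \Lambda_\sigma(0)>\log(n/k)+2\big)\le e^{-k}\,.
\end{equation}
Since $|U|$ and $N_\sigma$ differ by at most $k_n$, this proves (1) and the first two bounds in (3).

For the lower bounds on $\Lambda$ we use moments. Let $\Gamma$ be the graph of edges heavier than $10u$. Call an isolated edge of $\Gamma$ \emph{forced} if it is heavier than $30u$. Such an edge belongs to the optimal matching of every subgraph containing it. Call column $j$ \emph{free} if it meets no edge of $\Gamma$ and row $j$ is covered by a forced edge. The graph $\Gamma$ has a Poisson number of edges with mean $O(n)$. The number of free columns has mean of order $n$, and one edge changes it by $O(1)$. By the bounded differences inequality it is at least $cn$ with probability $1-e^{-cn}$.

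Form $G^+$ by adding $k=k_n$ columns without loops, whose Poisson edges are restricted to weights at most $10u$. Deleting the endpoints of the forced edges removes the loops of the free columns. It changes no marginal value of a free or new column. Hence, given $\Gamma$, these marginal values are exchangeable. Let $E^+$ be the event that at most $m$ columns of $G^+$ have marginal value at most $y$, where $m\ge1$. Then
\[
\P(E^+,\ \text{all new columns have marginal value}\le y)\le(m/cn)^k+e^{-cn}\,.
\]
By Lemma~\ref{lem:A}(2), the second event has probability at least $e^{-k\Lambda_\sigma(y)}$ given $G$. So if $E$ depends only on $G$ and $\P(E\setminus E^+)\le e^{-n^c}$, then $\E[e^{-k\Lambda_\sigma(y)};E]\le2(m/cn)^k$. By Markov's inequality, w.o.p.\ the event $E$ implies $e^{-\Lambda_\sigma(y)}\le em/(cn)$.

For (2) take $y=0$, $E=\{N_\sigma\le l\}$ and $m=l+2k_n$, for each $l\le n$. For (3) take $E=\{N_\sigma\ge\uN(\sigma)/2\}$. On $E$ the graph $G^+$ has at least $\uN(\sigma)/4$ unmatched rows. Apply the argument for \eqref{eq:union} to $G^+$ with the two sides exchanged, summing only over old columns. It shows that we may take $m=C\vt y^\alpha$.
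\end{proof}

Define the events
\[
\cA_k(G)=\{N_\sigma(G)\ge\uN(\sigma)-k\ \text{ for all }\sigma\in[\tau,b]\}\,.
\]
Deleting a column preserves $\cA_k$. Adding or deleting an edge leads from $\cA_k$ into $\cA_{k+1}$.

\begin{lemma}\label{lem:N}
For sufficiently small $c_*$, $\P(\cA_0(G_n(u)))\ge1/2$.
\end{lemma}
\begin{proof}
Let $q\ge4$, $\sigma_l=bq^{-l}$ and $v_l=(N_{\sigma_l}+k_n)/\sigma_l^\alpha$, for integers $l$ with $\sigma_l\ge\tau/q$. We have $v_l\le2$ for $l\le0$. By Lemma~\ref{lem:Lambda}(2), $v_0\ge c$ w.o.p.

\smallskip\noindent(1) \emph{W.o.p.\ $v_l\lesssim1$ for all $l$.}
The vertices unmatched at $\sigma_{l+1}$ are among those unmatched at $\sigma_l$, and they span no edge heavier than $\sigma_{l+1}$. The edges with weights in $(\sigma_{l+1},\sigma_l]$ are independent of $\M_{\sigma_l}$. Given $N_{\sigma_l}\le B\sigma_l^\alpha$, the probability that $N_{\sigma_{l+1}}\ge s:=\lceil B\sigma_{l+1}^\alpha\rceil$ is therefore at most $((eq^\alpha)^2e^{-cB})^s$. This is at most $e^{-s}$ for large $B$.

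\smallskip\noindent(2) \emph{A recursion.}
For $l\ge0$ let $V_l=\sigma_l\sum_ih(\sigma_l+x_{\sigma_l}(i))$, summed over rows. Let $V_l'$ be the same sum over columns. Marginal values are non-increasing in $\sigma$, so
\[
\Lambda_{\sigma_{l+1}}(0)-\Lambda_{\sigma_l}(0)\le C_qV_l\,.
\]
If $N_{\sigma_l}\ge2k_n$, Lemma~\ref{lem:Lambda}(1),(2) gives w.o.p.\ $\log v_{l+1}\ge\log v_l+\alpha\log q-C-C_qV_l$, with $C$ independent of $q$. By symmetry the same holds with $V_l'$. Fixing $q$ large, we obtain
\begin{equation}\label{eq:logistic}
\log v_{l+1}\ge\log v_l+1-C\sqrt{V_lV_l'}\,.
\end{equation}

\noindent(3) \emph{The product $V_lV_l'$.}
Let $y\ge\sigma=\sigma_l$ and $Q(y)=\#\{(i,j):\sigma+x(i)+x(j)\le y\}$. Let $B(y)$ count the random edges of $\M_\sigma$ with weight in $(y,2y]$. The convex function
\[
s\mapsto ns+f_s=\max_\pi\sum_{e\in\pi}\max(w_e,s)
\]
has right derivative $N_s$ and increases by at least $2yB(y)$ on $[\sigma,4y]$. Thus $B(y)\le2N_{4y}$. The Mecke formula \eqref{eq:mecke} and \eqref{eq:thr} give
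\[
2\ge\E\frac{B(y)}{N_{4y}+1}\gtrsim\E\frac{y^{-\alpha}Q(y)}{N_{4y}+2}\,.
\]
Write $Z_{l,s}$ for the last ratio at $y=\sigma_{l-s}$. Since $h(\sigma+x)h(\sigma+x')\lesssim h(\sigma)h(\sigma+x+x')$,
\[
V_lV_l'\lesssim\sigma^{1-\alpha}\sum_{s\ge0}\frac{Q(\sigma_{l-s})}{\sigma_{l-s}^{\alpha+1}}\lesssim\sum_{s\ge0}q^{-2\kappa s}Z_{l,s}\,v_{l-s-1}\le Z_l\bar v_l\,,
\]
where $Z_l=\sum_sq^{-\kappa s}Z_{l,s}$ and $\bar v_l=\max_sq^{-\kappa s}v_{l-s-1}$. We have $\E Z_l\lesssim1$. So with probability at least $3/4$, $Z_l\le C(l+1)^{3/2}$ for all $l\ge0$.

\smallskip\noindent(4) \emph{Conclusion.}
We work on all the preceding events. Suppose that $N_{\sigma_l}\ge2k_n$ for $0\le l<m$. If $m$ is bounded, \eqref{eq:logistic} gives $v_m\ge c$.

If $m$ is large, let $m_1\in[0,m]$ be the last index with $v_{m_1}\ge m^{-2}$. For $m_1+C\log m\le l<m$, step (1) gives $\bar v_l\lesssim m^{-2}$. Hence $V_lV_l'\lesssim m^{-1/2}$ and $v_{l+1}\ge v_l$. Each of the other $O(\log m)$ steps after $m_1$ lowers $\log v$ by at most $Cm^{3/4}$. Thus $\log v_m\ge-Cm^{3/4}\log m$.

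In either case $v_m\ge cq^{-\vep m}$. This implies $N_{\sigma_m}\ge2k_n$ and closes the induction. The lemma follows because $N_\sigma$ is non-decreasing in $\sigma$.
\end{proof}

\subsection{Alternating paths}
For a row $v$ let $P_\sigma(v)$ be the alternating path $\M_\sigma(G)\triangle\M_\sigma(G-v)$. We also use this symbol for its set of rows, including $v$. Its second edge, if there is one, is the \emph{pointer} of $v$. The pointer leads from the column matched to $v$ to another row, its \emph{target}. By Lemma~\ref{lem:A}(3), $P(v)$ is obtained by following pointers.

A row is the target of at most one loop pointer. Hence the loop pointers split the rows into disjoint directed paths, which we call \emph{chains}. Let $C(i)$ be the chain containing row $i$.

\begin{lemma}\label{lem:chain}
If $K$ is large, then $\P(|C(i)|>s)\lesssim(b/\sigma)4^{-s}$ for admissible $G$, $\sigma\in[\tau,b]$ and every row $i$.
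\end{lemma}
\begin{proof}
Let $i_0,\dots,i_s$ be consecutive in a chain and put $x_l=x(i_l)$. All edges involved are tight in the sense of Lemma~\ref{lem:A}(3). So $x_l\in[0,u-\sigma]$ for $l\ge1$, and there is a random edge $(i_l,i_{l+1})$ of weight $u+x_l-x_{l+1}$. For $l=0$ we retain only that this weight is at least $u-x_1$.

These relations persist, with $x_1,\dots,x_s\in[0,u]$, if a common number from $[0,\sigma]$ is added to $x_1,\dots,x_s$. For given $i_0$, the expected number of such sequences in $G_n(u)$ is therefore at most
\[
\frac1\sigma\int_{[0,u]^s}\frac{Cn}{(u-x_1)^\alpha}\prod_{l=1}^{s-1}\frac{Cn}{(u+x_l-x_{l+1})^{\alpha+1}}\,dx_1\cdots dx_s\,.
\]
Splitting the integral at $u/2$ and using $\alpha<1$, we have
\[
\int_0^u\frac{n\,y^{-\alpha}\,dy}{(u+x-y)^{\alpha+1}}\le Cnu^{-\alpha}x^{-\alpha}\le CK^{-\alpha}x^{-\alpha}\,,\qquad 0<x\le u\,,
\]
with $C$ independent of $K$. Insert the factor $(u/x_s)^\alpha\ge1$ and integrate out $x_s,\dots,x_1$. For large $K$ the result is $O((u/\sigma)8^{-s})$. By relabelling, the same bound holds with any of the $s+1$ positions prescribed.
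\end{proof}

From now on $v$ is a uniformly chosen row, independent of the weights. Let $\ell_\sigma$ be the number of random edges of $P_\sigma(v)$. Since loops are disjoint, the path has at most $\ell_\sigma+2$ rows.

\begin{lemma}\label{lem:meet}
Let $G$ be admissible, $\sigma\in[\tau,b]$ and $k\le k_n$.
\begin{enumerate}
\item For $y\in[\sigma,\infty]$,
\[
\E\big[\#\{\text{edges of }P_\sigma(v)\text{ of weight}\le y\};\cA_k\big]\lesssim\beta^2\big(\min(y,b)/\sigma\big)^\alpha\,.
\]
\item Fix a row $i_0$ and put $a_i=H(\sigma+x(i))+\1(i=i_0)$. Then
\[
\E\Big[\sum_ia_i\1\big(P(i)\cap P(v)\ne\emptyset\big);\cA_k\Big]\lesssim\beta^3\sigma^{-\alpha}\big(1+\E[\ell_\sigma;\cA_{k+2}]\big)\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cE$ record $\M_\sigma$, its edge weights, the values $x(i)$ of all rows, and whether the pointer of each row is absent, a loop or random. Then $\cE$ determines $N=N_\sigma$, the chains and the numbers $y_j$ of Lemma~\ref{lem:A}(3).

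We first identify the conditional law of the targets. Apply \eqref{eq:mecke} to the random edges of the matching and the random pointers. A candidate matching with acyclic pointers defines numbers $x(i),y_j$ by tightness, with value zero at unmatched vertices and at the ends of paths. The candidate is the true one exactly when $x,y\ge0$ and every edge $(i,j)$ has weight at most $\sigma+x(i)+y_j$. Now replace the weight of the random pointer of $i$ by the variable $x(i)$. This change of variables is triangular with Jacobian of modulus one. In the new variables, the condition just stated does not involve the targets.

Hence, given $\cE$ and all edges other than the random pointers, the targets $(r_i)$ of the random pointers have probability proportional to
\[
\1(\text{the pointers form no cycle})\prod_ih\big(\sigma+y_{j(i)}+x(r_i)\big)\,,
\]
where $j(i)$ is the column matched to $i$. An unmatched row has $x=0$ and never creates a cycle. Also $h(t')\lesssim h(t)$ for $t'\ge t$. So, given also all targets except $r_i$,
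\begin{equation}\label{eq:switch}
\P(r_i=r\mid\cdots)\le\frac CN\,\P(r_i\text{ is unmatched}\mid\cdots)\qquad\text{for every row }r\,.
\end{equation}
Changing one target deletes one edge and adds one. Thus \eqref{eq:switch} remains true if we intersect the left event with $\cA_k$ and the right event with $\cA_{k+2}$.

Let $\widehat P$ be the union of the chains meeting $P(v)$. If $r\in\widehat P$, then either $v\in C(r)$ or some $i'\in P(v)$ has a random pointer into $C(r)$. The event $i'\in P(v)$ does not depend on the target of $i'$. At most one row of a path has an unmatched target. Summing \eqref{eq:switch} over $i'$, we obtain
\begin{equation}\label{eq:hit}
\P(r\in\widehat P\mid\cE)\lesssim|C(r)|/N\,.
\end{equation}
If $P(i)$ meets $P(v)$ and $i\notin\widehat P$, some $i'\in P(i)\setminus P(v)$ has a random pointer into $\widehat P$. Neither the event $i'\in P(i)\setminus P(v)$ nor, on this event, the set $\widehat P$ depends on the target of $i'$. In the same way,
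\begin{equation}\label{eq:meet}
\P\big(P(i)\cap P(v)\ne\emptyset,\ \cA_k\mid\cE\big)\lesssim\frac{|C(i)|+\E[|\widehat P|\1_{\cA_{k+2}}\mid\cE]}N\,.
\end{equation}

By Lemma~\ref{lem:chain} we can choose $s\asymp\vt$ such that $Y=\sum_r|C(r)|\1(|C(r)|>s)$ has $\E Y\lesssim\sigma^\alpha$. Also $\E|C(i_0)|\lesssim\vt$. Up to a negligible error, we may restrict to the $\cE$-measurable event on which $N\ge\uN(\sigma)/2$ and $\Lambda_\sigma(0)\lesssim\vt$. There $1/N\lesssim\beta\sigma^{-\alpha}$.

An edge of $P(v)$ of weight at most $y$ is tight, so its row $r$ has $x(r)\le y$. There are $O(\vt\min(y,b)^\alpha)$ such rows. Summing \eqref{eq:hit} over them gives $O((s\vt\min(y,b)^\alpha+Y)/N)$, which proves (1).

For (2) use \eqref{eq:meet} together with $\sum_ia_i\lesssim\vt$ and
\[
\sum_ia_i|C(i)|\lesssim s\vt+\sigma^{-\alpha}Y+|C(i_0)|\,,\qquad\E[|\widehat P|\1_{\cA_{k+2}}\mid\cE]\lesssim s\,\E[(\ell_\sigma+2)\1_{\cA_{k+2}}\mid\cE]+\frac YN\,.
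\]
The last bound uses \eqref{eq:hit} for the long chains. Every fixed power of $\vt$ is $O(\beta)$, so (2) follows.
\end{proof}

The next result is the core of the argument. It says that deleting a vertex changes only a bounded number of heavy edges.

\begin{proposition}\label{prop:path}
Let $G$ be $G_n(u)$ with at most one column deleted. Then
\[
\E\big[\#\{\text{random edges of }P_\tau(v)\text{ of weight}\ge b\};\cA_0(G)\big]\lesssim1\,.
\]
\end{proposition}
\begin{proof}
For $k=O(\log n)$ let $L_k(\sigma)$ be the maximum of $1+\E[\ell_\sigma;\cA_{3k}(G)]$ over the graphs $G$ obtained from $G_n(u)$ by deleting at most $k$ columns. Fix such a $G$. Let $\ell_\sigma(I)$ count the random edges of $P_\sigma(v)$ that have weight in $I$ and do not touch $v$.

\smallskip\noindent(1) \emph{Comparison of two penalties.}
We claim that for $\tau\le\sigma_0\le\sigma_1\le\min(y/4,b)$,
\begin{equation}\label{eq:rec}
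\begin{split}
\E[\ell_{\sigma_0}([y,2y));\cA_{3k}]\lesssim{}&\E[\ell_{\sigma_1}([y/2,4y));\cA_{3k+2}]\\
&+\int_{\sigma_0}^{\sigma_1}\Big(\frac\sigma y\Big)^{1-\alpha}\Big(\frac b\sigma\Big)^{4\vep}L_{k+1}(\sigma)\,\frac{d\sigma}\sigma\,.
\end{split}
\end{equation}
For a row $i\ne v$ and a column $j$, the thresholds \eqref{eq:thr} in $G$ and in $G-v$ are $t=\sigma+s+x_i$ and $t'=\sigma+s'+x_i'$, where
\[
s=x(j,G)\ge s'=x(j,G-v)\,,\qquad x_i=x(i,G-j)\le x_i'=x(i,G-j-v)\,.
\]
An added edge $(i,j)$ lies on $P_\sigma(v)$ if and only if its weight is in the interval $I_\sigma$ between $t$ and $t'$. By \eqref{eq:mecke}, the left side of \eqref{eq:rec} is at most
\[
Cy^{-\alpha-1}\,\E\Big[\sum_{i\ne v,\,j}\big|I_{\sigma_0}\cap[y,2y]\big|;\cA_{3k+1}\Big]\,.
\]
The endpoints of $I_\sigma$ are $1$-Lipschitz. If $I_{\sigma_0}$ meets $[y,2y]$, then $I_\sigma$ meets $[3y/4,9y/4]$ for all $\sigma\in[\sigma_0,\sigma_1]$. In particular $x_i\le3y$ and $s'\le3y$ there. The derivative of $|t-t'|$ vanishes a.e.\ on $\{t=t'\}$. Hence
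\[
\big|I_{\sigma_0}\cap[y,2y]\big|\le4\big|I_{\sigma_1}\cap[y/2,4y]\big|+2\int_{\sigma_0}^{\sigma_1}\1(x_i\le3y,\ s'\le3y,\ t\ne t')\,d\sigma\,.
\]
Using \eqref{eq:mecke} in the opposite direction turns the first term into the first term of \eqref{eq:rec}.

For the second term fix $\sigma$ and $j$, and condition on $v$ and $G-j$. We may assume $\cA_{3k+1}(G-j)$. We may also assume the conclusions of Lemma~\ref{lem:Lambda}(3) for $G-j$ and $G-j-v$, since the exceptional events are negligible. Let $\mathcal S$ be the set of rows whose path in $G-j$ meets that of $v$. Let $a_i$ be as in Lemma~\ref{lem:meet}(2) for $G-j$, with $i_0$ the row labelled $j$. By Lemma~\ref{lem:A}(3), $x_i=x_i'$ for $i\notin\mathcal S$.

We have $\P(s'\le3y)\le p$, where $p=e^{-\Lambda_\sigma(3y)}\lesssim\vt y^\alpha/n$ is computed in $G-j-v$. Next, $s$ is the maximum of $(w_e-\sigma-x_r)_+$ over the edges $e=(r,j)$, and similarly for $s'$. So $s\ne s'$ requires an edge $(r,j)$ with $r\in\mathcal S$ and weight above $\sigma+x_r$. Treating the loop separately and applying \eqref{eq:mecke} to the other edges, we get
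\[
\P(s\ne s',\ s'\le3y)\le p\sum_{r\in\mathcal S}a_r\,.
\]
There are $O(\vt y^\alpha)$ rows with $x_i\le3y$, and $O(y^\alpha\sum_{\mathcal S}a_r)$ of them lie in $\mathcal S$. Thus
\[
\sum_{i\neq v}\P(x_i\le3y,\ s'\le3y,\ t\ne t')\lesssim p\,\vt y^\alpha\sum_{r\in\mathcal S}a_r\,.
\]
Take expectations using Lemma~\ref{lem:meet}(2) and sum over $j$. This gives $O(\beta^4y^{2\alpha}\sigma^{-\alpha}L_{k+1}(\sigma))$ and proves \eqref{eq:rec}.

\smallskip\noindent(2) \emph{The length of the path.}
Let $Q_k=\sup_{\sigma\in[\tau,b]}(\sigma/b)^\kappa L_k(\sigma)$. Let $R\ge4$; constants depending on $R$ are written $C_R$. For $\sigma_0>b/R$, Lemma~\ref{lem:meet}(1) gives $L_k(\sigma_0)\le C_R$. So let $\sigma_0\le b/R$, and put
\[
\sigma_1(y)=\frac bR\min(y/b,1)^{1+\kappa}\,,\qquad y(\sigma)=b\,(R\sigma/b)^{1/(1+\kappa)}\,.
\]
For $\sigma\le b/R$ we have $\sigma_1(y(\sigma))=\sigma$ and
\[
R^{1/2}(b/\sigma)^{\kappa/2}\le y(\sigma)/\sigma\le R(b/\sigma)^\kappa\,.
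\]
Since $2\vep\le(1-\alpha)\kappa$, Lemma~\ref{lem:meet}(1) shows that the edges lighter than $2y(\sigma_0)$ contribute at most $C_R(b/\sigma_0)^\kappa$.

For dyadic $y\ge y(\sigma_0)$ apply \eqref{eq:rec} with $\sigma_1=\sigma_1(y)$. By Lemma~\ref{lem:meet}(1), the first term is at most $C_R(b/\sigma_1(y))^\kappa$ when $y<b$. These bounds add up to at most $C_R(b/\sigma_0)^\kappa$. For $y\ge b$ we have $\sigma_1=b/R$, and the first terms add up to at most $C_R$. For the integrals we use $4\vep\le\kappa^2$ to get
\[
\Big(\frac b\sigma\Big)^{4\vep}\sum_{y\ge y(\sigma)}\Big(\frac\sigma y\Big)^{1-\alpha}\lesssim R^{-\kappa}\,.
\]
Altogether $Q_k\le C_R+CR^{-\kappa}Q_{k+1}$. Fix $R$ with $CR^{-\kappa}\le1/2$. Since $Q_k\le2n+1$ trivially, $O(\log n)$ iterations give $Q_2\lesssim1$.

\smallskip\noindent(3) \emph{The heavy edges.}
Sum \eqref{eq:rec} over dyadic $y\ge b$, with $k=1$, $\sigma_0=\tau$ and $\sigma_1=b/R$. The expectation in the proposition is at most
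\[
C_R+CQ_2\int_0^b(\sigma/b)^{\kappa-4\vep}\,\frac{d\sigma}\sigma\lesssim1\,.\qedhere
\]
\end{proof}

\subsection{The real eigenvalues}
It is convenient to pass to the matrix of order $n+2$, keeping $b$ and $\tau$ as above. Put
\[
g(u)=(n+2)\tau+f_\tau(G_{n+2}(u))=\max_\pi\sum_{e\in\pi}\max(w_e,\tau)\,.
\]
This function is convex and piecewise linear, with integer slopes. Let $d=\delta b/n$. Place $\lfloor Kn/(5\delta)\rfloor$ consecutive \emph{windows} of length $5d$ in $[Kb,2Kb]$. A window is \emph{odd} if $g$ has exactly one corner in its interior, this corner lies in the middle fifth, and the slope jumps there by an odd number.

\begin{proposition}\label{prop:odd}
For a sufficiently small fixed $\delta$, the expected number of odd windows is at least $cn$.
\end{proposition}
\begin{proof}
(1) \emph{Good pairs.}
Let $G=G_n(u)$, with penalty $\tau$. Call $(i,j)$ good at $u$ if $t_{ij}\le2b$ and $\M(G)\triangle\M(G-i-j)$ has at most $D$ random edges of weight at least $b$.

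On $\cA_0(G)$, at least $c_*^2n^2$ pairs consist of vertices unmatched at penalty $b$. They have $t_{ij}=b$ at that penalty, hence $t_{ij}\le2b$ at penalty $\tau$. The symmetric difference is contained in the union of the path of $j$ in $G$ and the path of $i$ in $G-j$. Apply Proposition~\ref{prop:path} to both, transposing for the first. Lemma~\ref{lem:N} and Markov's inequality show that for large $D$ the expected number of good pairs is at least $cn^2$.

Call a pair good for a window if it is good at the midpoint $u_0$, and $f(G)$ and $f(G-i-j)$ are affine in $u$ on the window. Each of these functions has at most $n$ corners. So for small $\delta$ the expected number of good pairs, summed over all windows, is at least
\[
n^2\big(c\lfloor Kn/(5\delta)\rfloor-2n\big)\ge n^3\,.
\]

\noindent(2) \emph{Creating a corner.}
Let $(i,j)$ be good for a window, and let $o,o'$ be the two additional indices. Choose $p\in\{1,2\}$ such that $pu+t_{ij}(u)$ has odd slope on the window. If $p=1$, mark the positions $(i,o),(o,j)$. If $p=2$, mark $(i,o),(o,o'),(o',j)$. Consider the event that
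\begin{itemize}
\item the marked weights lie in $[0.4u_0,0.6u_0]$ if $p=1$, and in $[0.6u_0,0.7u_0]$ if $p=2$;
\item their sum $\Sigma$ is within $d/2$ of $pu_0+t_{ij}(u_0)$;
\item all other $W$'s in the rows and columns $o,o'$ are smaller than $b$.
\end{itemize}
We have $0\le t_{ij}(u_0)\le u_0/50$. So, given the $n\times n$ block, this event has probability at least $c(nb)^{-p-1}b^pd\asymp n^{-p-2}$.

View perfect matchings as permutations, with weights $\max(w_e,\tau)$. On our event, an optimal permutation either fixes $o$ and $o'$, or uses all marked positions and, if $p=1$, fixes $o'$. Otherwise we could remove new indices from their cycles and use their loops. For a single index this gains $u$ and loses at most $0.7u_0+b$. For both indices, when $p=2$, it gains $2u$ and loses at most $1.4u_0+4b$. Hence on the window
\[
g(u)=2u+n\tau+f(G)+\big(\Sigma-pu-t_{ij}(u)\big)_+\,,
\]
and the window is odd. Moreover, the matchings $\M_\tau(G_{n+2}(u))$ at its two endpoints differ in at most $D+3$ random edges of weight at least $b$. All marked edges belong to one of these matchings and not to the other.

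\smallskip\noindent(3) \emph{Counting.}
By relabelling, any ordered pair of distinct indices can play the role of $(o,o')$. Count each occurring event $(i,j,o,o')$ with weight $n^{p-2}$. Summed over all windows, the expected count is at least $cn^2\cdot n^3\cdot n^{-4}=cn$.

In a given window, an occurring event is determined by $p$ and its first marked edge, except for the choice of $o'$ when $p=1$. By step (2) there are at most $D+3$ possible first edges. So the weighted count in each window is $O(1)$, and it vanishes unless the window is odd.
\end{proof}

\begin{theorem}\label{thm:2}
Assume that $\xi$ has a bounded density and that \eqref{eq:tail} holds with $\alpha\in(0,1)$. Then
\[
\liminf_{n\to\infty}\frac{\E N_{\mathbb R}}n>0\,.
\]
In particular, the arguments of the eigenvalues are not asymptotically uniform.
\end{theorem}
\begin{proof}
We work with the matrix of order $n+2$. On $\Omega$, a perfect matching attaining $g(u)$ has at most $m(\tau)$ edges of weight at most $\tau$, and these weights are at least $-\tau$. Therefore
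\[
0\le g(u)-M(u)\le2\tau m(\tau)=o(d)\,.
\]
By Proposition~\ref{prop:dom}(2), $\E|J(u)-M(u)|\lesssim\log^4n=o(d)$.

Let $u_1<\dots<u_6$ divide a window into fifths. With probability $1-o(1)$, uniformly over windows, $|J-g|<d/10$ at these six points. There are $O(n)$ windows. By Proposition~\ref{prop:odd}, the expected number of odd windows with this property is at least $cn$.

In such a window $g$ has integer slopes $k$ on $[u_1,u_3]$ and $k'$ on $[u_4,u_6]$, and $k'-k$ is odd. The function $J$ is convex, so its one-sided derivatives at $u_2$ are within $1/5$ of $k$. By \eqref{eq:jensen} they are the numbers of eigenvalues in the open and closed discs of radius $e^{u_2}$. Both therefore equal $k$. Likewise, both equal $k'$ at $u_5$.

Thus the annulus $e^{u_2}<|\lambda|<e^{u_5}$ contains an odd number of eigenvalues. Non-real eigenvalues come in conjugate pairs, so one of them is real. Different windows give disjoint annuli.
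\end{proof}

\subsubsection*{Some conclusions}
For $\alpha\ne1$, Theorems~\ref{thm:1} and \ref{thm:2} show that the following are equivalent within our model: the arguments equidistribute, $\E N_{\mathbb R}=o(n)$, and $\E\log_+|\xi|<\infty$. For polynomials the same moment condition governs the moduli of the roots but has no bearing on their arguments \cite{IZ}.

Since $N_{\mathbb R}\le n$, Theorem~\ref{thm:2} gives $N_{\mathbb R}\ge cn$ with probability bounded away from zero. We have not shown that $N_{\mathbb R}/n$ converges for $\alpha<1$, and the case $\alpha=1$ remains open.

\appendix
\section{Optimal matchings and Poisson processes}\label{app}
The Mecke formula \cite[Chapter 4]{LP} states that for a Poisson process $\eta$ with diffuse intensity measure $\mathsf m$ and a measurable $\Psi\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{e_1,\dots,e_k\in\eta\\ \text{distinct}}}\Psi(e_1,\dots,e_k,\eta)=\int\E\,\Psi(e_1,\dots,e_k,\eta\cup\{e_1,\dots,e_k\})\,\mathsf m^{\otimes k}(de)\,.
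\end{equation}

\begin{lemma}\label{lem:A}
Let $G$ be a finite weighted bipartite multigraph. Assume that optimal matchings in its subgraphs are unique at the penalty considered and at almost every penalty.
\begin{enumerate}
\item Deleting a vertex or an edge changes $\M$ along at most one alternating path or cycle. Its size changes by at most one, and does not increase when a vertex is deleted. A vertex $v$ is unmatched if and only if $x(v)=0$. The map $\sigma\mapsto x_\sigma(v)$ is non-increasing and $1$-Lipschitz.
\item Adding a vertex on the side of $v$ cannot increase $x(v)$. Adding one on the other side cannot decrease it.
\item Put $y_j=w_e-\sigma-x(i)$ for $e=(i,j)\in\M$, and $y_j=0$ for unmatched columns. Then $y_j\ge0$, and $w_e\le\sigma+x(i)+y_j$ for every edge $e=(i,j)$. Call $e$ \emph{tight} if equality holds. For a row $v$, the edges of $P(v)$ are tight, and the path ends at an unmatched row or at a column with $y_j=0$. If $i$ is a row of $P(v)$, then $P(i)$ is the part of $P(v)$ after $i$. If $P(i)\cap P(v)=\emptyset$, then $x(i,G-v)=x(i,G)$.
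\end{enumerate}
\end{lemma}
\begin{proof}
(1) A component of the symmetric difference avoiding the deleted object could be switched in both matchings, contradicting uniqueness. The last claim follows from $\partial_\sigma f_\sigma=-|\M_\sigma|$.

(2) This is Shapley's theorem \cite{Sh}.

(3) The inequalities say that the marginal values of the rows extend to an optimal solution of the dual linear program; see Leonard \cite{Le}. The restriction of this solution to $G-v$ has value $f(G)-x(v)$, so it is optimal there. Complementary slackness gives the claims on tightness and on the endpoint.

Switching $\M$ along the part of $P(v)$ after $i$ gives a matching of $G-i$ of value $f(G)-x(i)$. So this part is $P(i)$. Switching along two disjoint paths gives $f(G-i-v)\ge f(G)-x(i)-x(v)$. The reverse inequality follows from (2).
\end{proof}

\end{document}
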